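\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ind}{\mathsf{m}}

\title[Sharp Morse index bounds for the H\'enon problem]{The H\'enon problem in the disc:\\ sharp Morse index bounds for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the radial solutions, with any number $m$ of nodal zones, of the H\'enon problem in the unit disc. We prove that for every $p>1$ each singular eigenvalue of the linearized operator lies strictly above its limit as $p\to\infty$, and we estimate the difference uniformly in $m$. This gives the optimal upper bound for the Morse index over the whole range of $p$. The bound is attained, and the solution is nondegenerate, beyond an explicit exponent. This holds for every weight, including the resonant ones, for which the index was not known. For the positive solution we show that the index is monotone in $p$ and we describe all its jumps.
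\end{abstract}

{\bf Keywords:} nodal radial solutions; Morse index; singular eigenvalues; nondegeneracy; symmetry breaking.

{\bf AMS Subject Classifications:} 35J91, 35B06, 35P15, 34C10

\tableofcontents

\section{Introduction}

This paper concerns the radial solutions of
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u = |x|^{\alpha}|u|^{p-1} u \qquad & \text{ in } B, \\
u= 0 & \text{ on } \partial B,
\end{array} \right.
\end{equation}
where $B\subset\R^2$ is the unit disc, $\alpha\ge0$ and $p>1$. This is the H\'enon problem \cite{H}, and for $\alpha=0$ it is the Lane-Emden problem. For each $m\ge1$ there is exactly one radial solution $u^m_p$ with $m$ nodal zones and $u^m_p(0)>0$, see \cite{NN,AG2}. Its Morse index $\ind(u^m_p)$ is the number of negative Dirichlet eigenvalues of $-\Delta-p|x|^\alpha|u^m_p|^{p-1}$, counted with multiplicity. The solution is called degenerate if $0$ is an eigenvalue. The index detects symmetry breaking, and its jumps locate the bifurcation of nonradial solutions \cite{GI,AG3,A2}.

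The behaviour of $u^m_p$ as $p\to\infty$ was described in \cite{GGP,AG3} for $m\le2$, and by Ianni and Salda\~na \cite{IS} for all $m$. It is governed by the increasing sequence
\begin{equation}\label{kappa}
\kappa_0=1,\qquad \log(\kappa_i-1)-\frac1{\kappa_i-1}=\log(\kappa_{i-1}+1)+\frac1{\kappa_{i-1}+1}\quad(i\ge1).
\end{equation}
In the notation of \cite{IS} one has $\kappa_i=\theta_i/2$. Moreover $\kappa_1\approx5.1869$ and $4i+1<\kappa_i<4i+2$ for $i\ge1$. We put
\[
A=\frac{2+\alpha}2,\qquad a_i=A\kappa_i,\qquad M(m,\alpha)=2\sum_{i=0}^{m-1}\lceil a_i\rceil-m ,
\]
where $\lceil\cdot\rceil$ and $\lfloor\cdot\rfloor$ denote the ceiling and the integer part.

The Morse index for large $p$ was computed by De Marchis, Ianni and Pacella \cite{DIP1} for $\alpha=0$ and $m=2$. Amadori and Gladiali \cite{AG3} treated $\alpha\ge0$ and $m\le2$, and Amadori, De Marchis and Ianni \cite{ADI} treated every $m$. The last result says that, for $p$ larger than a non-explicit $\bar p(m,\alpha)$,
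\begin{equation}\label{old}
M(m,\alpha)\le \ind(u^m_p)\le M(m,\alpha)+2\,\#\{1\le i\le m-1 : a_i\in\mathbb N\}.
\end{equation}
So the index is determined unless $\alpha$ is \emph{resonant}, meaning that one of $a_1,\dots,a_{m-1}$ is an integer. At a resonant $\alpha$ the limits of the eigenvalues do not decide the index, because one has to know from which side they are approached.

For $p$ close to $1$ the index is expressed through zeros of Bessel functions in \cite{A1}. For intermediate $p$ the available results are lower bounds \cite{DIP2,AG2,SS,Du}; in the Lane-Emden case they give $\ind(u^m_p)\ge3m-2$. We are not aware of any upper bound for nodal solutions that holds for all $p$.

Here we replace the blow-up analysis of the linearized problem by inequalities which are valid for every $p>1$. They close the gap in \eqref{old}, make the threshold explicit, and show that $M(m,\alpha)$ is the maximum of the index along the whole curve $p\mapsto u^m_p$.

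\medskip

We now describe the content of each section. Section \ref{sec:2} deals with the solutions themselves. For $1\le i\le m-1$ let $\tau_i$ be the $i$-th positive critical radius of $u^m_p$, and define $\rho_i=\rho_i(p)>0$ by
\[
\rho_i^2=\frac{p+1}{2A^2}\,\tau_i^{2+\alpha}\,|u^m_p(\tau_i)|^{p-1}.
\]
By scaling, $\rho_i$ depends neither on $m$ nor on $\alpha$. It is proved in \cite[Theorem 2.5]{IS} that
\begin{equation}\label{IS}
\lim_{p\to\infty}\rho_i(p)^2=\kappa_i^2-1 .
\end{equation}
We show that this convergence is monotone, with a rate which is uniform in $i$.

\begin{theorem}\label{teo:rho}
For every $i\ge1$ the function $\rho_i$ is strictly increasing on $(1,\infty)$, and
\begin{equation}\label{rho-bounds}
e^{-\frac2{p+1}}(\kappa_i^2-1)<\rho_i(p)^2<e^{-\frac2{5(p+1)}}(\kappa_i^2-1)\qquad\text{for every }p>1 .
\end{equation}
\end{theorem}

Section \ref{sec:3} contains the main results. Set
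\[
d_i=a_i+1-\lceil a_i\rceil\in(0,1],\qquad p^\star(m,\alpha)=\max_{0\le i\le m-1}\frac{2a_i}{d_i}-1 .
\]

\begin{theorem}\label{teo:morse}
Let $\alpha\ge0$, $m\ge1$ and $p>1$.
\begin{enumerate}[(i)]
\item It holds that
\[
m+2\sum_{i=0}^{m-1}\Big\lfloor\frac{p-1}{p+1}\,a_i\Big\rfloor\ \le\ \ind(u^m_p)\ \le\ M(m,\alpha).
\]
\item If $p\ge p^\star(m,\alpha)$, then $\ind(u^m_p)=M(m,\alpha)$ and $u^m_p$ is nondegenerate.
\item If $p+1\le a_i/(32d_i)$ for some $1\le i\le m-1$, then $\ind(u^m_p)<M(m,\alpha)$.
\end{enumerate}
\end{theorem}

No value of $\alpha$ is excluded. In particular, for $m=2$ and large $p$, the formula
\[
\ind(u^2_p)=2\Big\lceil\frac{2+\alpha}2\kappa_1\Big\rceil+2\Big\lceil\frac\alpha2\Big\rceil
\]
of \cite[Theorem 1.4]{AG3} holds also at the values $\alpha=2(n/\kappa_1-1)$ left open there. By (iii), the terms with $i\ge1$ in the definition of $p^\star$ are optimal up to an absolute constant factor. For the Lane-Emden problem we obtain the following.

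\begin{corollary}\label{cor:LE}
Let $\alpha=0$ and $m\ge1$. For every $p>1$
\[
\frac{p-1}{p+1}(4m^2-2m)-m<\ind(u^m_p)\le4m^2-m-2 .
\]
The upper bound is attained, and $u^m_p$ is nondegenerate, for all $p\ge45m$. When $m=2$ this is true for all $p\ge55$.
\end{corollary}

Thus the index grows quadratically in $m$ for each fixed $p$. Theorem \ref{teo:morse} comes from an estimate of the $m$ negative singular eigenvalues $\nu^m_1(p)<\dots<\nu^m_m(p)$, whose definition is recalled in Section \ref{sec:3}.

\begin{theorem}\label{teo:eig}
For every $p>1$, $m\ge1$ and $1\le j\le m$
\begin{equation}\label{eig}
\frac{p-1}{p+1}\,\kappa_{m-j}<\sqrt{-\nu^m_j(p)}<\kappa_{m-j}.
\end{equation}
If $j<m$, then moreover
\begin{equation}\label{eig2}
\sqrt{-\nu^m_j(p)}<\Big(1-\frac1{32(p+1)}\Big)\kappa_{m-j}.
\end{equation}
\end{theorem}

Letting $p\to\infty$ one recovers the limits found in \cite{AG3,ADI}, and for $j<m$ the relative error is seen to be exactly of order $1/p$. Two special cases of \eqref{eig} were known. The upper bound for $j=m$ is in \cite{AG2}. The lower bound for $m=1$ is contained in a recent paper of Du \cite[Lemma 3.1]{Du}, whose test function we use in each nodal zone.

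For the positive solution we can follow the index along the whole curve.

\begin{theorem}\label{teo:pos}
The map $p\mapsto\sqrt{-\nu^1_1(p)}$ is a strictly increasing bijection of $(1,\infty)$ onto $(0,1)$. Hence, given $\alpha>0$, there are exponents $1<p_1<\dots<p_{\lceil\alpha/2\rceil}$, with $p_n<\frac{A+n}{A-n}$, such that
\[
\ind(u^1_p)=1+2\,\#\{n : p_n<p\}\qquad\text{for every }p>1,
\]
and $u^1_p$ is degenerate if and only if $p$ is one of the $p_n$.
\end{theorem}

It follows that the $\lceil\alpha/2\rceil$ bifurcation points found in \cite{A2} are the only ones on the curve of positive radial solutions. We expect $\nu^m_j$ to be decreasing in $p$ also when $m\ge2$, but we have not proved this. For nodal solutions and $p<p^\star$, therefore, Theorem \ref{teo:morse} bounds the index without determining it in general.

In Section \ref{sec:4} we insert these estimates in the argument of \cite{AG3}, which yields a non-asymptotic version of the multiplicity results of that paper.

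\begin{theorem}\label{teo:mult}
If $\alpha>0$ and $p>p_n$, problem \eqref{H} has at least $n$ positive nonradial solutions. If $\alpha\ge0$ and $p\ge2$, it has at least $\big\lfloor\frac{p-1}{p+1}\,\frac{2+\alpha}2\,\kappa_1\big\rfloor$ nodal nonradial solutions. These solutions are distinct up to rotations and change of sign.
\end{theorem}

A few elementary facts on the sequence $\kappa_i$ are collected in the Appendix.

\section{Reduction to the Lane-Emden problem and phase plane analysis}\label{sec:2}

Let $v=v(t)$ solve
\[
-(tv_t)_t=t|v|^{p-1}v\quad\text{for }t>0,\qquad v(0)=1,\quad v_t(0)=0 .
\]
It has infinitely many zeros $t_1<t_2<\dots$, all simple. The change of variable $t=|x|^A$ of \cite{GGN} gives
\[
u^m_p(x)=(At_m)^{\frac2{p-1}}\,v(t_m|x|^A),
\]
see also \cite{IS}. We work with $s=\log t$, and a prime always denotes $d/ds$. Then
\[
v''+e^{2s}|v|^{p-1}v=0\qquad\text{on }\R .
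\]
Put $s_0=-\infty$ and $s_i=\log t_i$. The nodal zones are $I_i=(s_i,s_{i+1})$, $i\ge0$. From now on
\[
\e=\frac1{p+1}\in\Big(0,\frac12\Big),\qquad \g=1-2\e=\frac{p-1}{p+1}.
\]

In each zone we use a normalization of the classical Emden-Fowler phase variables,
\[
Y=-(p+1)\frac{v'}v,\qquad F=(p+1)e^{2s}|v|^{p-1}.
\]
They satisfy
\begin{equation}\label{sys}
Y'=F+\e Y^2,\qquad F'=F(2-\g Y).
\end{equation}
So $Y$ is strictly increasing. It runs from $0$ to $+\infty$ on $I_0$, and from $-\infty$ to $+\infty$ on $I_i$ for $i\ge1$. In the latter case it vanishes at the unique critical point $c_i\in I_i$ of $v$, and $F(c_i)=2\rho_i^2$. We set $\rho_0=0$.

We also introduce
\[
Q=Y^2+2F,\qquad H=\tfrac12Q-2Y,\qquad E=v^2Q,
\]
\[
z=\frac Y{\sqrt Q},\qquad \xi=1-z^2=\frac{2F}Q,\qquad w=\frac{\sqrt Q}2,\qquad \sigma=w-z .
\]
The functions $E=(p+1)^2(v')^2+2(p+1)e^{2s}|v|^{p+1}$ and $v^2Y=-(p+1)vv'$ are $C^1$ on $\R$ and vanish at $-\infty$. Moreover $E>0$. From \eqref{sys} and $(v^2)'=-2\e Yv^2$ we get
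\begin{gather}
Q'=2\e YQ+4F,\qquad E'=2\xi E,\qquad (2v^2Y)'=E(\xi-2\e z^2),\label{der1}\\
z'=\xi\sigma,\qquad w'=w(2\e wz+\xi),\qquad \sigma'=z(2\e w^2+\xi).\label{der2}
\end{gather}

\begin{lemma}\label{lem:H}
For every $i\ge0$ one has $H\ge2\rho_i^2$ on $I_i$, with equality only when $i\ge1$ and $s=c_i$. Moreover $\sigma>0$, so that $z$ increases from $0$ to $1$ on $I_0$ and from $-1$ to $1$ on the other zones.
\end{lemma}

\begin{proof}
By \eqref{der1}, the function $v^2H=\frac12E-2v^2Y$ has derivative $2\e z^2E$, which is Pohozaev's identity. It vanishes at $-\infty$, hence $H>0$, that is $Q>4Y$. This proves the first claim for $i=0$. It also gives $Q>2Y$, which is equivalent to $\sigma>0$. Finally $H'=\e Y(Q-2Y)$ has the sign of $Y$. So for $i\ge1$ the function $H$ has a strict minimum on $I_i$ at $c_i$, where it equals $2\rho_i^2$.
\end{proof}

The dependence on $p$ becomes transparent when $Y$ is taken as the independent variable. We denote by $\dot F$ the derivative of $F$ with respect to $\e$ at fixed $Y$, within a given zone. Define
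\begin{equation}\label{N}
N(s)=\frac1{E(s)}\int_{-\infty}^s(-\log\xi)\,dE .
\end{equation}
The integral converges because $dE=2\xi E\,ds$.

\begin{lemma}\label{lem:var}
In every zone
\begin{equation}\label{Fdot}
\dot F=\frac{FQ}{F+\e Y^2}\,(-\log\xi-N).
\end{equation}
In particular $\dfrac{d}{d\e}\log\rho_i=-N(c_i)$ for $i\ge1$.
\end{lemma}

\begin{proof}
Consider
\[
V=\g\log Q+2\e\log(2F)=\g\log E+4\e s+2\e\log(2p+2).
\]
The second expression shows that $V$ is $C^1$ in $(s,\e)$, also across the zeros of $v$. Since $\g F+\e Q=F+\e Y^2$, it also gives $V'=2\g\xi+4\e=4Y'/Q$. So in each zone
\begin{equation}\label{VY}
\frac{dV}{dY}=\frac4Q .
\end{equation}

Let $\omega$ be the continuous polar angle of the vector $(v,-(p+1)v')$, with $\omega(-\infty)=0$. Then $\tan\omega=Y$, the function $\omega$ is $C^1$ in $(s,\e)$, and $\omega'>0$ on all of $\R$. Thus $V$ is a $C^1$ function of $(\omega,\e)$. Consequently $\widetilde N:=-\frac12\partial_\e V$, where the derivative is taken at fixed $\omega$, is a continuous function of $s\in\R$.

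Inside a zone, fixing $\omega$ amounts to fixing $Y$. The first expression of $V$ then yields
\[
-2\widetilde N=2\log\xi+2\dot F\Big(\frac\g Q+\frac\e F\Big)=2\log\xi+2\dot F\,\frac{F+\e Y^2}{FQ}.
\]
This is \eqref{Fdot} with $\widetilde N$ in place of $N$. Differentiating the integral form of \eqref{VY} with respect to $\e$ we obtain $d\widetilde N/dY=4\dot F/Q^2$. Therefore
\[
\widetilde N'=2\xi(-\log\xi-\widetilde N),\qquad\text{that is}\qquad (E\widetilde N)'=(-\log\xi)\,E'.
\]

Near $t=0$ the function $v$ is smooth in $(t^2,p)$. Hence, in $I_0$ and near $Y=0$, $F$ is a smooth function of $(Y,\e)$ with $F=2Y+O(Y^2)$. It follows that $\dot F=O(Y^2)$, so $\widetilde N\to0$ as $s\to-\infty$. Integrating, we get $\widetilde N=N$. The last claim holds because $V=\log(4\rho_i^2)$ at $\omega=i\pi$, which corresponds to $s=c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:rho}]
By Lemma \ref{lem:var} and \eqref{IS} it is enough to prove that
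\[
\tfrac15<N(c_i)<1\qquad\text{for all }i\ge1\text{ and }p>1 .
\]

\emph{The bound $N(c_i)<1$.} We split $(-\infty,c_i)$ at the zeros and at the critical points of $v$. On each of the resulting intervals $a=|z|$ runs monotonically over $(0,1)$. By \eqref{der1} and \eqref{der2}, the measure $dE$ is $2h\,a\,da$ there, where $h=E/(\sigma|z|)$. The same formulas give
\[
\frac{h'}h=2\xi-\frac{z(2\e w^2+\xi)}\sigma-\frac{\xi\sigma}z=-\frac{\xi(\sigma-z)^2+2\e w^2z^2}{\sigma z}.
\]
So $h$ is a strictly decreasing function of $a$. The function $-\log(1-a^2)-1$ changes sign once, from negative to positive, and its integral on $(0,1)$ against $a\,da$ is zero. Therefore $\int(-\log\xi-1)\,dE<0$ on each interval. Summing, we get $N(c_i)<1$.

This proves the lower bound in \eqref{rho-bounds}. Since $\kappa_l>5.1$ for $l\ge1$ (see the Appendix), we deduce that
\begin{equation}\label{nine}
\rho_l^2>\frac{5.1^2-1}e>9\qquad\text{for all }l\ge1\text{ and }p>1 .
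\end{equation}

\emph{The bound $N(c_i)>1/5$.} We have $2v^2Y=Ez/w$ and $\xi'=-2z\xi\sigma$. So \eqref{der1} gives
\[
(2v^2Y\xi)'=E\xi\Big(\xi-2\e z^2-\frac{2z^2\sigma}w\Big)=\frac{E'}2\Big(1-z^2\Big(3+2\e-\frac{2z}w\Big)\Big).
\]
The function $v^2Y\xi$ is continuous and vanishes at $-\infty$ and at $c_i$. Hence
\[
E(c_i)=\int_{-\infty}^{c_i}z^2\Big(3+2\e-\frac{2z}w\Big)dE .
\]
A point where $z<0$ lies in some $I_l$ with $l\ge1$. There, by Lemma \ref{lem:H} and \eqref{nine},
\[
w^2+2w\ge w^2-2wz=H/2>9,
\]
so that $w>2$. Thus $3+2\e-2z/w<5$ everywhere. Since $z^2\le-\log\xi$, we conclude that $E(c_i)<5E(c_i)N(c_i)$.
\end{proof}

\section{The Morse index of $u^m_p$}\label{sec:3}

We use the characterization of the index through a singular eigenvalue problem, developed in \cite{GGN,AG1,AG2}. In the variable $s$ this problem reads
\begin{equation}\label{SL}
-\psi''-f\psi=\nu\psi,\qquad\psi\in H^1_0(-\infty,s_m),
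\end{equation}
where
\[
f=pe^{2s}|v|^{p-1}=(1-\e)F .
\]
The essential spectrum is $[0,\infty)$. The negative eigenvalues are simple and are given by the minimax principle for the form
\[
q(\psi)=\int_{-\infty}^{s_m}\big((\psi')^2-f\psi^2\big)\,ds .
\]

\begin{proposition}[\cite{AG1,AG2}]\label{prop:AG}
Problem \eqref{SL} has exactly $m$ negative eigenvalues $\nu^m_1(p)<\dots<\nu^m_m(p)$. Setting $k_j=\sqrt{-\nu^m_j(p)}$, one has
\begin{equation}\label{formula}
\ind(u^m_p)=2\sum_{j=1}^m\lceil Ak_j\rceil-m .
\end{equation}
The solution $u^m_p$ is radially nondegenerate. It is degenerate if and only if $Ak_j$ is an integer for some $j$.
\end{proposition}

We first derive the results on the index from Theorem \ref{teo:eig}, which is then proved in Subsections \ref{sec:low} and \ref{sec:up}.

\begin{proof}[Proof of Theorem \ref{teo:morse}]
Let $i=m-j$. By \eqref{eig} we have $\g a_i<Ak_j<a_i$. Hence
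\[
\lfloor\g a_i\rfloor+1\le\lceil Ak_j\rceil\le\lceil a_i\rceil,
\]
and (i) follows from \eqref{formula}.

If $p\ge p^\star$, then $2\e a_i\le d_i$, that is $\g a_i\ge\lceil a_i\rceil-1$. So $\lceil a_i\rceil-1<Ak_j<\lceil a_i\rceil$ for every $j$, and Proposition \ref{prop:AG} gives (ii).

Under the assumption of (iii), \eqref{eig2} gives $Ak_{m-i}<a_i-d_i=\lceil a_i\rceil-1$. So the corresponding term of \eqref{formula} is smaller than $\lceil a_i\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LE}]
Here $a_i=\kappa_i$. We have $\lceil\kappa_0\rceil=1$ and $\lceil\kappa_i\rceil=4i+2$ for $i\ge1$, whence $M(m,0)=4m^2-m-2$. The lower bound follows from $\lfloor\g\kappa_i\rfloor>\g(4i+1)-1$. By the Appendix, $d_i>0.186$ for every $i$. So $p^\star(m,0)<2(4m-2)/0.186<45m$, and $p^\star(2,0)<2\cdot5.186/0.186-1<55$.
\end{proof}

\subsection{The lower bound in Theorem \ref{teo:eig}}\label{sec:low}

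For $0\le l\le m-1$ let $\varphi_l=e^{\g s}|v|^{\frac{p+1}2}$ on $I_l$, extended by zero elsewhere. For $l=0$ this is the test function of \cite{Du}. It belongs to $H^1_0(-\infty,s_m)$, and $\varphi_l\varphi_l'$ vanishes at the ends of $I_l$.

On $I_l$ we have $\varphi_l'/\varphi_l=\g-Y/2$. So by \eqref{sys}
\[
\frac{\varphi_l''}{\varphi_l}+f=-\frac{F+\e Y^2}2+\Big(\g-\frac Y2\Big)^2+(1-\e)F=\g^2+\frac\g2H .
\]
Theorem \ref{teo:rho} and the inequality $e^{-2\e}\ge\g$ give $\rho_l^2\ge\g(\kappa_l^2-1)$, which is trivially true also for $l=0$. By Lemma \ref{lem:H},
\[
q(\varphi_l)<-(\g^2+\g\rho_l^2)\int\varphi_l^2\le-\g^2\kappa_l^2\int\varphi_l^2 .
\]
The $j$ functions $\varphi_{m-j},\dots,\varphi_{m-1}$ are supported in different zones, and $\kappa_l\ge\kappa_{m-j}$ for each of them. The minimax principle yields $\nu^m_j(p)<-\g^2\kappa_{m-j}^2$. \qed

\subsection{The upper bounds in Theorem \ref{teo:eig}}\label{sec:up}

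Differentiating the equation of $v$, one sees that $\eta=e^{-s}v'=v_t$ satisfies
\begin{equation}\label{eta}
-\eta''-f\eta=-\eta\quad\text{on }\R,\qquad \frac{\eta'}\eta=-1+\frac FY .
\end{equation}
Comparison with $\eta$ is the usual way to locate the eigenvalues with respect to $-1$, see \cite{DIP2,AG2}. At every zero of $v$ we have $\eta'+\eta=0$. We therefore decouple the zones by means of this Robin condition. For $\psi\in H^1(I_l)$ let
\[
q_l(\psi)=\int_{I_l}\big((\psi')^2-f\psi^2\big)\,ds+\psi(s_{l+1})^2-\psi(s_l)^2,
\]
where $\psi(s_0)=0$. The boundary terms telescope, so $q=\sum_{l=0}^{m-1}q_l$ on $H^1_0(-\infty,s_m)$.

\begin{lemma}\label{lem:robin}
For every $l\ge0$ and $\psi\in H^1(I_l)$
\[
q_l(\psi)\ge-\Big(1+\Big(1+\frac\e3\Big)\rho_l^2\Big)\int_{I_l}\psi^2 .
\]
\end{lemma}

\begin{proof}
Write $F_l=2\rho_l^2$ and consider on $I_l$ the function
\[
R=-1+\frac{F-F_l}Y .
\]
If $l\ge1$, it is smooth at $c_l$, because $Y$ has a simple zero there and $F(c_l)=F_l$. It tends to $-1$ at the finite ends of $I_l$, where $F\to0$ and $|Y|\to\infty$. If $l=0$, it tends to $1$ at $-\infty$. Expanding $\int(\psi'-R\psi)^2\ge0$ and integrating by parts, we get
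\begin{equation}\label{picone}
q_l(\psi)\ge-\int_{I_l}(R'+R^2+f)\,\psi^2 .
\end{equation}
A direct computation based on \eqref{sys} gives
\begin{equation}\label{ric}
R'+R^2+f=1+\e F_l+F_l\,\frac{F_l-F+2Y}{Y^2}=1+\rho_l^2+2\rho_l^2\,\frac{G}{Y^2},
\end{equation}
where $G=F_l-F+2Y-\frac\g2Y^2$. This proves the claim for $l=0$.

Let $l\ge1$ and regard $G$ as a function of $Y\in\R$. Then $G(0)=0$ and
\[
\frac{dG}{dY}=\frac{\e Y^2(2-\g Y)}{F+\e Y^2}.
\]
The derivative is positive for $Y<0$, hence $G\le0$ there. We claim that $dG/dY\le\e Y/3$ for $Y>0$. This is obvious when $\g Y\ge2$. On $0<Y<2/\g$ the function $F$ is increasing, so $F\ge F_l>18$ by \eqref{nine}. Since $3\g+\e=3-5\e>\frac12$, we get
\[
F+\e Y^2-3Y(2-\g Y)\ge18+\tfrac12Y^2-6Y=\tfrac12(Y-6)^2\ge0,
\]
which proves the claim. Thus $G\le\e Y^2/6$ for all $Y$, and the conclusion follows from \eqref{picone} and \eqref{ric}.
\end{proof}

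\begin{lemma}\label{lem:second}
For every $l\ge1$ there is $\chi_l\in L^2(I_l)$ such that $q_l(\psi)\ge-\int_{I_l}\psi^2$ for all $\psi\in H^1(I_l)$ with $\int_{I_l}\psi\chi_l=0$.
\end{lemma}

\begin{proof}
The form $q_l$ corresponds to the regular Sturm-Liouville problem $-\psi''-f\psi=\nu\psi$ on $I_l$, with $\psi'+\psi=0$ at both ends. By \eqref{eta}, $\eta$ is an eigenfunction with eigenvalue $-1$. It has exactly one zero in $I_l$, namely $c_l$. So $-1$ is the second eigenvalue, and we can take the first eigenfunction as $\chi_l$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:eig}]
Let $i=m-j$ and
\[
b_i=1+e^{-\e/15}(\kappa_i^2-1)\ge1 .
\]
For $l\le i$, Theorem \ref{teo:rho} and $1+\e/3\le e^{\e/3}$ give
\[
1+\Big(1+\frac\e3\Big)\rho_l^2\le1+e^{\frac\e3-\frac{2\e}5}(\kappa_l^2-1)\le b_i .
\]
Take $\psi\in H^1_0(-\infty,s_m)$ satisfying the $j-1$ conditions $\int_{I_l}\psi\chi_l=0$ for $l=i+1,\dots,m-1$. We apply Lemma \ref{lem:robin} in the zones $I_0,\dots,I_i$ and Lemma \ref{lem:second} in the remaining ones. Summing, we obtain $q(\psi)\ge-b_i\int\psi^2$. Hence
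\[
\nu^m_j(p)\ge-b_i .
\]

If $j=m$, then $b_0=1$, and equality cannot hold. Indeed, up to a factor, $\eta$ is the only solution of the equation in \eqref{eta} which decays at $-\infty$, and $\eta(s_m)\ne0$.

If $j<m$, we use $1-e^{-\e/15}\ge\frac{59}{60}\cdot\frac\e{15}$ and $\kappa_i^2-1>\frac{25}{26}\kappa_i^2$. They give
\[
b_i<\Big(1-\frac\e{16}\Big)\kappa_i^2<\Big(1-\frac\e{32}\Big)^2\kappa_i^2 .
\]
This proves \eqref{eig2} and completes the proof of \eqref{eig}.
\end{proof}

\subsection{The positive solution}

We now take $m=1$ and translate the variable $s$ so that $I_0=(-\infty,0)$ for every $p$. This does not affect \eqref{sys} or the eigenvalues. Put $D=\eta'/\eta=-1+F/Y$. Given a second exponent $\tilde p$, we mark the corresponding quantities with a tilde.

\begin{lemma}\label{lem:D}
If $p<\tilde p$, then $\tilde D<D$ on $(-\infty,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H}, $-\log\xi$ is strictly increasing on $I_0$. So it exceeds its average $N$, and \eqref{Fdot} gives $\dot F>0$. Since $\tilde\e<\e$, we get $\tilde F(y)<F(y)$ for every $y>0$, where $F$ and $\tilde F$ are regarded as functions of the first phase variable. From
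\[
-s=\int_{Y(s)}^\infty\frac{dy}{F(y)+\e y^2}=\int_{\tilde Y(s)}^\infty\frac{dy}{\tilde F(y)+\tilde\e y^2}
\]
we infer that $\tilde Y(s)>Y(s)$.

Moreover $F(y)/y$ is decreasing. Indeed $H>0$ means that $F/Y+Y/2>2$, and so
\[
\Big(\log\frac FY\Big)'=2-\frac FY-(1-\e)Y<0 .
\]
Therefore $\tilde F(\tilde Y)/\tilde Y<F(\tilde Y)/\tilde Y<F(Y)/Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:pos}]
Let $k=\sqrt{-\nu^1_1(p)}\in(0,1)$ and $\lambda=1-k^2$. Let $\psi>0$ be the first eigenfunction and put $\phi=\psi/|\eta|$. By \eqref{eta},
\[
-(\eta^2\phi')'=\lambda\eta^2\phi\quad\text{on }(-\infty,0),\qquad\phi(0)=0 .
\]
As $s\to-\infty$ we have $f=O(e^{2s})$, and $|\eta|$ is asymptotic to a positive multiple of $e^s$. So $\phi$ and $\phi'$ are $O(e^{(k-1)s})$. In particular $\eta^2\phi'\to0$, whence $\phi'<0$.

For $\tilde p>p$ we compute
\[
\big(\tilde\eta^2(\phi'\tilde\phi-\phi\tilde\phi')\big)'=\tilde\eta^2\tilde\phi\,\big(2(\tilde D-D)\phi'+(\tilde\lambda-\lambda)\phi\big).
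\]
The function differentiated on the left vanishes at $0$ and is $O(e^{(k+\tilde k)s})$ at $-\infty$. Integrating and using Lemma \ref{lem:D}, we find
\[
(\lambda-\tilde\lambda)\int_{-\infty}^0\tilde\eta^2\phi\tilde\phi=2\int_{-\infty}^0(\tilde D-D)\,\phi'\,\tilde\phi\,\tilde\eta^2>0 .
\]
So $k$ is strictly increasing in $p$.

The function $k$ is continuous, because $f$ depends continuously on $p$ in $L^\infty(-\infty,0)$. It tends to $1$ as $p\to\infty$ by \eqref{eig}, and to $0$ as $p\to1$ by \cite[Proposition 3.3]{A1}. Hence, for each integer $1\le n<A$, that is for $n=1,\dots,\lceil\alpha/2\rceil$, there is a unique $p_n$ with $Ak(p_n)=n$. By \eqref{eig} we have $\frac{p_n-1}{p_n+1}<\frac nA$, which means $p_n<\frac{A+n}{A-n}$. The remaining claims follow from Proposition \ref{prop:AG}.
\end{proof}

\section{Nonradial solutions with rotational symmetry}\label{sec:4}

Let $H^1_{0,n}$ be the subspace of $H^1_0(B)$ formed by the functions invariant under the rotation of angle $2\pi/n$. Let $\ind_n$ denote the Morse index in this space. We need three known facts, all of which can be found in \cite[Section 4]{AG3}.
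\begin{enumerate}[(a)]
\item For every $p>1$ and $n\ge1$, minimization of the energy on the Nehari manifold and on the nodal Nehari set of $H^1_{0,n}$ produces a positive solution $u^1_{p,n}$ and a nodal solution $u^2_{p,n}$ of \eqref{H}. They satisfy $\ind_n(u^m_{p,n})=m$ for $m=1,2$.
\item For $m=1,2$ one has $\ind_n(u^m_p)\ge m+2$ whenever $n<A\sqrt{-\nu^m_1(p)}$.
\item (Gladiali \cite{G}.) Let $u\in H^1_{0,n}$ be a nonradial solution with $\ind_n(u)\le2$, and assume $p\ge2$ if $u$ changes sign. Then, up to a rotation, $u$ is even in the angular variable and strictly monotone in it in a sector of amplitude $\pi/n$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{teo:mult}]
Let $m\in\{1,2\}$ and $n<A\sqrt{-\nu^m_1(p)}$, and suppose that $u^m_{p,n}$ is radial. The radial Morse index of a radial solution equals its number of nodal zones, so (a) forces $u^m_{p,n}=\pm u^m_p$. Then (a) contradicts (b). Hence $u^m_{p,n}$ is nonradial. By (c) its minimal angular period is $2\pi/n$, so different values of $n$ give different solutions, even up to rotations and change of sign.

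It remains to count the admissible $n$. For $m=1$, the inequality $n<A\sqrt{-\nu^1_1(p)}$ is equivalent to $p>p_n$ by Theorem \ref{teo:pos}. For $m=2$, the inequality $n<A\sqrt{-\nu^2_1(p)}$ holds for all $n\le\g A\kappa_1$ by \eqref{eig}.
\end{proof}

\section{Appendix}

The function $g(y)=\log y-1/y$ is increasing, and \eqref{kappa} reads $g(\kappa_i-1)=\log y+1/y$ with $y=\kappa_{i-1}+1$. For $i=1$ we have
\[
g(4.186)<1.1929<1.1931<\log2+\tfrac12,
\]
so $\kappa_1>5.186$.

By the convexity of $1/t$,
\[
\log\frac{y+2}y=\int_y^{y+2}\frac{dt}t<\frac1y+\frac1{y+2},
\]
that is $g(y+2)<\log y+1/y$. Hence $\kappa_i>\kappa_{i-1}+4$. Together with the bound $\kappa_i<4i+2$ from \cite{IS}, this gives
\[
4i+1.186<\kappa_i<4i+2\qquad\text{for every }i\ge1 .
\]

\end{document}
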